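\documentclass[a4paper]{article}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}

\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AG}{AG}
\DeclareMathOperator{\Var}{Var}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}

\title{Cameron-Liebler sets of $k$-spaces and the parameters of their three-dimensional residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Cameron-Liebler set of $k$-spaces in $\PG(n,q)$ induces a Cameron-Liebler line class in each three-dimensional residue. Let $n\geq4$. We prove that the set is trivial if all these line classes have parameter $0$, $1$ or $2$ modulo $q+1$; if $q$ is an odd square, the two values $(q\pm1)^2/2$ must be excluded. Hence, for every $q$, no non-trivial example in higher dimension can be assembled from the published infinite families in $\PG(3,q)$. When $q+1$ is a prime power, we classify the Cameron-Liebler sets in $\AG(n,q)$ for all $n\geq4$. We also obtain a congruence modulo $q^2$ for line classes in $\PG(4,q)$, which leads to a second classification result for $q$ prime.
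\end{abstract}

\textbf{Keywords}: Cameron-Liebler set, Boolean degree $1$ function, Grassmann graph.
\par
\textbf{MSC 2020 codes}: 05B25, 51E20, 05E30.

\section{Introduction}
Cameron-Liebler line classes originate in the study \cite{CL} of collineation groups with equally many orbits on points and on lines. They were extended to sets of $k$-spaces in $\PG(n,q)$ in \cite{BDD,FI}. The \emph{trivial} examples are the empty set, the $k$-spaces through a point, the $k$-spaces in a hyperplane, a disjoint union of these last two, and the complements of these sets.

In $\PG(3,q)$ there are many other examples. The infinite families listed in \cite{XYZnew} have parameter
\begin{equation}\label{known}
\frac{q^2+1}{2},\qquad \frac{q^2-1}{2},\qquad \frac{(q+1)^2}{3},\qquad \frac{(q+1)(q-2)}{2},\qquad \frac{(q+1)(q-3)}{2};
\end{equation}
see \cite{BD,DDMR,FMX,FMRXZ,XYZnew}. The first of these is $1$ modulo $q+1$ and the others are $0$ modulo $q+1$. Adding a trivial class to one of the latter, or taking complements, gives parameters that are $0$, $1$ or $2$ modulo $q+1$. Other residues do occur, as the class with parameter $10$ in $\PG(3,5)$ shows \cite{GM}. The main general restrictions on the parameter are the modular equality of Gavrilyuk and Metsch \cite{GM} and the quadratic lower bound of Xiang, Yan and Zou \cite{XYZ}.

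For $n\geq4$ and $1\leq k\leq n-2$ no non-trivial example is known \cite{FI2}, and the central problem is to show that none exists. This has been done for $q\leq5$ in \cite{FI}, building on \cite{Drudge,GMo,GMa}. Ihringer \cite{Ihringer} did it for fixed $q$ and sufficiently large dimension, using Ramsey theory. Certain parameters are excluded in \cite{BDD,DMS,DM}, and the affine version of the problem is studied in \cite{DIMS}. The decisive case is that of lines in $\PG(4,q)$, since all other cases follow from it (see Lemma \ref{glue}). Arguments that need a large dimension say nothing about this case.

In this article we work directly in $\PG(4,q)$. Our main result, Theorem \ref{main}, is that a non-trivial Cameron-Liebler set with $n\geq4$ has a three-dimensional residue whose parameter is not $0$, $1$ or $2$ modulo $q+1$, or else $q$ is an odd square and some residue has parameter $(q\pm1)^2/2$. In both cases this residue belongs to none of the families above. The idea is to reduce the parameters of the solids modulo $q+1$. The carries in this reduction form a second Cameron-Liebler set, which is too small to be non-trivial.

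As a consequence, all Cameron-Liebler sets in $\AG(n,q)$, $n\geq4$, are trivial when $q+1$ is a prime power (Corollary \ref{affine}). We also show, for $q$ prime, that the solids of a non-trivial line class in $\PG(4,q)$ have at least four different parameters modulo $q$ (Theorem \ref{modq}).

These results do not settle the central problem, which remains open for general $q$. Moreover, it is not known whether $q+1$ is a prime power for infinitely many $q$; this holds for $q=8,16,256,65536$ and for all Mersenne primes.

Section \ref{sec2} contains the definitions and a gluing lemma. Line classes in $\PG(4,q)$ are studied in Section \ref{sec3}, and the classification results are proved in Section \ref{sec4}.

\section{The weight function}\label{sec2}
Dimensions are projective, a \emph{solid} is a $3$-space, and $\theta_j=q^j+\dots+q+1$. We always assume that $1\leq k\leq n-2$. For a real function $u$ on the points of $\PG(n,q)$ and a subspace $S$, we write $u(S)=\sum_{P\in S}u(P)$. Means and variances refer to uniform distributions. The symbol $[E]$ is $1$ if the statement $E$ holds and $0$ otherwise.

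\begin{lemma}\label{var}
Let $0\leq j\leq n-1$. As $S$ runs over the $j$-spaces of $\PG(n,q)$, the variance of $u(S)$ is
\[
\frac{\theta_j(\theta_n-\theta_j)}{\theta_n-1}\Var(u).
\]
In particular, if $u(S)$ is constant then $u$ is constant, and $u$ is determined by the numbers $u(S)$.
\end{lemma}
\begin{proof}
We may assume that $u$ has mean $0$. The mean of $u(P)u(Q)$ over the pairs of distinct points is then $-\Var(u)/(\theta_n-1)$. So $u(S)^2$ has mean $\theta_j\Var(u)-\theta_j(\theta_j-1)\Var(u)/(\theta_n-1)$.
\end{proof}

We use the first of the equivalent definitions in \cite{BDD}.

\begin{definition}
A set $\cL$ of $k$-spaces in $\PG(n,q)$, with characteristic function $\chi$, is a \emph{Cameron-Liebler set} if there is a real function $w$ on the points such that $\chi(\kappa)=w(\kappa)$ for every $k$-space $\kappa$. We call $w$ the \emph{weight function}, and the sum $x$ of all weights the \emph{parameter} of $\cL$. For $k=1$ we speak of a \emph{Cameron-Liebler line class}.
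\end{definition}

The weight function is unique by Lemma \ref{var}. We put $x_S=w(S)$. If $\dim S\geq k+2$, then the elements of $\cL$ in $S$ form a Cameron-Liebler set of $S$ with parameter $x_S$. We call $S$ \emph{trivial} if this set is trivial.

If $S$ has codimension $c\geq2$, then summing over the hyperplanes through $S$ gives
\begin{equation}\label{dual}
\sum_{H\supseteq S}x_H=\theta_{c-2}\,x+q^{c-1}x_S .
\end{equation}
Taking for $S$ a $k$-space, we see that $\cL$ is also a Cameron-Liebler set of $(n-k-1)$-spaces in the dual space. Duality preserves triviality.

Let $\alpha\subset\tau$ be subspaces with $\dim\alpha=k-2$ and $\dim\tau=k+2$. The elements of $\cL$ between $\alpha$ and $\tau$ form a set of lines in $\tau/\alpha\cong\PG(3,q)$, which we call a \emph{residue} of $\cL$. It arises from $\cL$ by restricting and dualizing, so it is a Cameron-Liebler line class. For $k=1$ the residues are the restrictions to solids. The parameters of the residues do not change when $\cL$ is dualized.

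\begin{example}\label{trivial}
Let $H_0$ be a hyperplane and $P_0\notin H_0$ a point. The functions that send a point $P$ to
\[
0,\qquad [P=P_0],\qquad q^{-k}[P\notin H_0],\qquad q^{-k}[P\notin H_0]-[P=P_0]
\]
are weight functions of trivial sets. We say that these sets are of the \emph{first kind}. The remaining trivial sets are their complements, and their weight functions are obtained by replacing $w$ by $\theta_k^{-1}-w$.
\end{example}

Gluing arguments like the following one are used in \cite{Drudge,FI}. We need a version in which only some of the hyperplanes are known to be trivial.

\begin{lemma}\label{glue}
Let $\cL$ be a Cameron-Liebler set of $k$-spaces in $\PG(n,q)$, $n\geq k+3$. If every point lies in a trivial hyperplane, then $\cL$ is trivial.
\end{lemma}
\begin{proof}
On a trivial hyperplane, $q^kw$ is integral everywhere or nowhere, according as the induced set is of the first kind or not. Any two hyperplanes meet, so after passing to the complement we may assume that all trivial hyperplanes are of the first kind. Then $w$ takes its values in $\{0,1,q^{-k},q^{-k}-1\}$. Let $B$ be the set of points with non-integral weight, and let $C$ and $C'$ be the sets of points with weight $1$ and $q^{-k}-1$, respectively. For every $k$-space $\kappa$,
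\begin{equation}\label{BCC}
\chi(\kappa)=q^{-k}|B\cap\kappa|+|C\cap\kappa|-|C'\cap\kappa| .
\end{equation}
In particular $q^k$ divides $|B\cap\kappa|$.

Suppose that $2\leq j\leq k$ and that every $j$-space meets $B$ in a multiple of $q^j$ points. Take a $(j-1)$-space $S$ in a $(j+1)$-space $T$. Summing over all $j$-spaces of $T$ shows that $q^j$ divides $\theta_j|B\cap T|$. Summing over those through $S$ shows that $q^j$ divides $|B\cap T|+q|B\cap S|$. So $q^{j-1}$ divides $|B\cap S|$. By induction, every line contains $0$ or $q$ points of $B$. The complement of $B$ is therefore a subspace that meets every line.

If $B=\emptyset$, then $|C|\leq1$ by \eqref{BCC}, and we are done. Otherwise $B$ is the complement of a hyperplane $H_0$. Then $C\subseteq H_0$, and the $k$-spaces in $H_0$ show that $|C|\leq1$. Suppose that $C=\{P\}$. By \eqref{BCC}, every $k$-space through $P$ that is not in $H_0$ meets $C'$. Hence $C'$ is not contained in a line through $P$, and some $k$-space contains two points of $C'$ and misses $P$. This contradicts \eqref{BCC}. So $C=\emptyset$, and then $|C'|\leq1$. Thus $w$ is one of the functions of Example \ref{trivial}.
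\end{proof}

We end this section with the three results from the literature on which we rely.

\begin{theorem}[{\cite{CL}, \cite[Theorem 1.1]{XYZ}}]\label{thmXYZ}
A Cameron-Liebler line class in $\PG(3,q)$ with parameter $x\leq2$ is trivial. If $x>2$, then $x>\frac{19}{100}(q+1)^2$.
\end{theorem}

\begin{theorem}[{\cite{GM}}]\label{thmGM}
If a Cameron-Liebler line class in $\PG(3,q)$ with parameter $x$ has exactly $m$ lines in some plane, then $\binom{x}{2}+m(m-x)\equiv0\pmod{q+1}$.
\end{theorem}

\begin{theorem}[{\cite{FI}}]\label{thmsmall}
For $q\leq5$, every Cameron-Liebler line class in $\PG(4,q)$ is trivial.
\end{theorem}

\section{Properties of Cameron-Liebler line classes in \texorpdfstring{$\PG(4,q)$}{PG(4,q)}}\label{sec3}
In this section $\cL$ is a Cameron-Liebler line class in $\PG(4,q)$ with weight function $w$ and parameter $x$. The letters $P$, $\ell$, $\pi$ and $H$ denote points, lines, planes and solids. The proportion of lines that belong to $\cL$ is $\delta=(q+1)x/\theta_4$. The number of lines of $\cL$ in $\pi$ is $m_\pi=(q+1)x_\pi$. By \eqref{dual},
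\begin{equation}\label{pencil}
\sum_{H\supset\pi}x_H=x+qx_\pi .
\end{equation}

\begin{lemma}\label{basic}
The following statements hold.
\begin{enumerate}
\item Each $x_H$ is an integer between $0$ and $q^2+1$.
\item Each $x_\pi-x$ is an integer, and any two of these integers differ by at most $q$. All the numbers $m_\pi$ are congruent modulo $q+1$.
\item For every point $P$ we have $w(P)\leq(\theta_3-x)/(q\theta_2)=1-(x-1)/(q\theta_2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The number $x_H$ counts the lines of $\cL$ in a spread of $H$, which gives (1). By \eqref{pencil}, $x-x_\pi=\sum_{H\supset\pi}x_H-m_\pi$ is an integer. Since $0\leq x_\pi\leq\theta_2/(q+1)<q+1$, statement (2) follows. Finally, $P$ is on $x+q\theta_2w(P)$ lines of $\cL$, and this number is at most $\theta_3$.
\end{proof}

Averaging over subspaces, as in \cite{DMS}, carries Theorem \ref{thmXYZ} over to $\PG(4,q)$.

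\begin{lemma}\label{gap}
If $q\geq3$ and $\cL$ is non-trivial, then $\frac{19}{100}<\delta<\frac{81}{100}$. In particular $\Var(\chi)=\delta(1-\delta)>\frac18$.
\end{lemma}
\begin{proof}
Suppose that $\delta\leq\frac{19}{100}$, and let $P$ be a point. We use \eqref{dual}, Lemma \ref{basic}(3) and the identities $\theta_2^2-q^2=(q+1)\theta_3$ and $\theta_4=q^2\theta_2+q+1$. The mean of $x_H$ over the solids through $P$ is
\[
\frac{\theta_2x+q^3w(P)}{\theta_3}\leq\frac{(q+1)x+q^2}{\theta_2}=\frac{\delta\theta_4+q^2}{\theta_2}\leq\delta q^2+1\leq\frac{19}{100}(q+1)^2 .
\]
By Theorem \ref{thmXYZ}, some solid through $P$ is trivial. So $\cL$ is trivial by Lemma \ref{glue}. The upper bound follows by taking the complement.
\end{proof}

The next lemma rests on a second moment count of the kind used in \cite{GM,DM}. There it is read modulo $q+1$. We compare the counts in dimensions $2$, $3$ and $4$, and obtain information modulo $q^2$.

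\begin{lemma}\label{square}
For every solid $H$,
\begin{equation}\label{solid}
x_H^2-x_H=q(q+1)\sum_{P\in H}\bigl(w(P)-w(P)^2\bigr).
\end{equation}
Moreover, with $y_S=x_S-x$, every plane $\pi$ satisfies
\begin{align}
\sum_{H\supset\pi}y_H&=qy_\pi,\label{first}\\
\sum_{H\supset\pi}y_H^2&=q(q+1)y_\pi^2+q^2(2x-1)y_\pi+\frac{q^3(q+1)}{\theta_2}(x^2-x).\label{second}
\end{align}
\end{lemma}
\begin{proof}
Let $S$ be a $j$-space, $2\leq j\leq4$. Summing $\chi(\ell)^2=\chi(\ell)$ over the lines of $S$ gives
\[
x_S^2+(\theta_{j-1}-1)\sum_{P\in S}w(P)^2=\theta_{j-1}x_S .
\]
With $u=q(w-w^2)$, this reads $x_S^2-x_S=\theta_{j-2}\,u(S)$. The case $j=3$ is \eqref{solid}. Equation \eqref{first} is a restatement of \eqref{pencil}. The count behind \eqref{pencil} applies equally to $u$, and gives
\[
\sum_{H\supset\pi}\frac{x_H^2-x_H}{q+1}=\frac{x^2-x}{\theta_2}+q(x_\pi^2-x_\pi).
\]
Now substitute $x_S^2-x_S=y_S^2+(2x-1)y_S+x^2-x$. Using \eqref{first} and $(q-1)\theta_2+1=q^3$, we obtain \eqref{second}.
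\end{proof}

A point set has \emph{type $(n_1,n_2)$} if every line meets it in $n_1$ or $n_2$ points, where $n_1<n_2$ and both occur. The $n_2$-secants of such a set form a Cameron-Liebler line class; see \cite{CL,Ihringer}. The numerical conclusions of the next lemma go back to Tallini Scafati \cite{TS}. We include the computation.

\begin{lemma}\label{twovalues}
Suppose that $\cL$ is non-trivial and that $x_H\in\{a,a-q\}$ for some $a$ and all solids $H$. Then $q$ is an odd square, and $\cL$ consists of the $n_2$-secants of a set of type $(n_1,n_2)$ with $n_2-n_1=\sqrt q$. The two values of $x_H$ are $(q^2+1)/2$ and one of $(q\pm1)^2/2$.
\end{lemma}
\begin{proof}
Put $b=a-q$, so that $x_H^2-x_H=(a+b-1)x_H-ab$. By \eqref{solid}, the function
\[
q(q+1)(w-w^2)-(a+b-1)w+ab/\theta_3
\]
has sum $0$ on every solid. It vanishes by Lemma \ref{var}, so $w$ takes at most two values. As $\cL$ is non-trivial, $w$ is not constant. Hence both values of $x_H$ occur.

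Let $B$ be the set of points with the larger weight, and let $1/s$ be the difference between the two weights. Then $B$ has type $(n_1,n_2)$ with $n_2-n_1=s$, and $\chi(\ell)=(|B\cap\ell|-n_1)/s$. Put $\sigma=n_1+n_2$ and $K=|B\cap H|$. A spread of $H$ shows that $sx_H=K-n_1(q^2+1)$. Summing $(|B\cap\ell|-n_1)(|B\cap\ell|-n_2)=0$ over the lines of $H$ gives
\[
K^2-\bigl(\sigma\theta_2-q(q+1)\bigr)K+n_1n_2\theta_2(q^2+1)=0 .
\]
The two values of $K$ differ by $sq$, so the discriminant is $s^2q^2$. Since $4n_1n_2=\sigma^2-s^2$, this means that
\[
q\theta_2(\sigma-q-1)^2+s^2\theta_4=q(q+1)^2(q^2+1).
\]
Hence $q$ divides $s^2$. The right hand side is less than $2q\theta_4$, so $s^2=q$, and then $\sigma=q+1\pm s$. As $\sigma-s=2n_1$ is even, $q$ is odd. Solving for $K$ gives
\[
2sx_H=s(q^2+1)+q(\sigma-q-1)\pm sq,
\]
which proves the last assertion.
\end{proof}

\section{Classification results}\label{sec4}
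We begin with the case on which the results modulo $q+1$ depend.

\begin{theorem}\label{consecutive}
Let $\cL$ be a Cameron-Liebler line class in $\PG(4,q)$. Suppose that there is an integer $r$ such that every solid has parameter $r$ or $r+1$ modulo $q+1$. Then $\cL$ is trivial, or $q$ is an odd square and $\cL$ is as described in Lemma \ref{twovalues}.
\end{theorem}
\begin{proof}
Assume that $\cL$ is non-trivial. Then $q\geq7$ by Theorem \ref{thmsmall}. Write $x_H\equiv r+\varepsilon(H)\pmod{q+1}$ with $\varepsilon(H)\in\{0,1\}$, and put $\nu(\pi)=\sum_{H\supset\pi}\varepsilon(H)$ for every plane $\pi$.

We first construct a second Cameron-Liebler set. By \eqref{pencil},
\[
\nu(\pi)\equiv x+qx_\pi=(x-x_\pi)+m_\pi\pmod{q+1}.
\]
By Lemma \ref{basic}(2), the integers $\nu(\pi)+x_\pi-x$ are therefore all congruent modulo $q+1$. Since $0\leq\nu(\pi)\leq q+1$, any two of them differ by at most $2q+1$. So there is a constant $c$ such that
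\begin{equation}\label{carry}
\nu(\pi)+x_\pi=c+(q+1)\psi(\pi)\qquad\text{with }\psi(\pi)\in\{0,1\}.
\end{equation}
Put $g(H)=(x_H+q\varepsilon(H))/(q(q+1))$. By \eqref{pencil} and \eqref{carry},
\[
\sum_{H\supset\pi}g(H)=\psi(\pi)+\frac{x+qc}{q(q+1)} .
\]
Solids and planes are the points and lines of the dual space. So $\psi$ is the characteristic function of a Cameron-Liebler line class in the dual space, and its weight function differs from $g$ by a constant.

Next we show that this class is trivial. By Lemma \ref{var}, applied to $w$ for lines and planes and to $\varepsilon$ in the dual space,
\[
\Var(x_\pi)=q\Var(\chi)\leq\frac q4,\qquad \Var(\nu)=\frac{q\theta_2}{q^2+1}\Var(\varepsilon)<\frac{q+1}{4}.
\]
The standard deviation of a sum is at most the sum of the standard deviations. So \eqref{carry} gives $\Var(\psi)<1/(q+1)\leq\frac18$, and $\psi$ is trivial by Lemma \ref{gap}.

By Example \ref{trivial} there are a point $P_0$, a solid $H_0\not\ni P_0$, a number $a$, a sign $\eta=\pm1$ and $\beta,\gamma\in\{0,1\}$ such that
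\begin{equation}\label{shape}
x_H=a-q\varepsilon(H)+\eta(q+1)\bigl(\beta[P_0\in H]+\gamma q[H=H_0]\bigr)
\end{equation}
for all solids $H$. Replacing $\cL$ by its complement and $\varepsilon$ by $1-\varepsilon$ gives a formula of the same shape with the opposite sign. The conclusion of the theorem is not affected, so we may assume that $\eta=1$.

Suppose that $\beta=1$, and put $w_0=w(P_0)$. By \eqref{dual}, the mean of $x_H$ over the solids through $P_0$ is $(\theta_2x+q^3w_0)/\theta_3$. Since $\sum_Hx_H=\theta_3x$, the mean over the other $q^4$ solids is $(x-w_0)/q$. By \eqref{shape}, the first mean is at least $a+1$ and the second is at most $a+(q+1)/q^3$. Subtracting, we find
\[
w_0-\frac{x-w_0}{q\theta_3}\geq1-\frac{q+1}{q^3}.
\]
Lemma \ref{gap} gives $x>\frac{19}{100}q^3$, and Lemma \ref{basic}(3) gives $w_0\leq1-(x-1)/(q\theta_2)<x$. It follows that $x\leq1+(q+1)\theta_2/q^2<q+4$. This contradicts $x>\frac{19}{100}q^3$, as $q\geq7$. Hence $\beta=0$.

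Suppose that $\gamma=1$. Then $q^2+1\geq x_{H_0}\geq a+q^2$, so $x_H\leq a\leq1$ for all $H\neq H_0$. All these solids are trivial, which contradicts Lemma \ref{glue}. Hence $\gamma=0$. Now $x_H\in\{a,a-q\}$ for all $H$, and Lemma \ref{twovalues} applies.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\cL$ be a Cameron-Liebler set of $k$-spaces in $\PG(n,q)$, with $n\geq4$ and $1\leq k\leq n-2$. Suppose that every residue of $\cL$ has parameter $0$, $1$ or $2$ modulo $q+1$. If $q$ is an odd square, suppose also that no residue has parameter $(q\pm1)^2/2$. Then $\cL$ is trivial.
\end{theorem}
\begin{proof}
We use induction on $n$. After dualizing if necessary, we have $n\geq k+3$.

Let $n=4$, so that $k=1$. Let $m$ be the common value of the numbers $m_\pi$ modulo $q+1$. By Theorem \ref{thmGM}, every solid satisfies
\[
x_H(x_H-1)+2m(m-x_H)\equiv0\pmod{q+1}.
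\]
If $x_H\equiv0$, then $q+1$ divides $2m^2$. If $x_H\equiv2$, then $q+1$ divides $2(m-1)^2$. These cannot both hold, because $m$ and $m-1$ are coprime. So Theorem \ref{consecutive} applies, and its second alternative is excluded by assumption.

If $n\geq5$, then every hyperplane is trivial by induction, and Lemma \ref{glue} finishes the proof.
\end{proof}

For an odd square $q$, the only families in \eqref{known} that exist are the first two. Together with their complements and their unions with trivial classes, they have parameters $(q^2-1)/2$, $(q^2+1)/2$ and $(q^2+3)/2$. So Theorem \ref{main} applies, for every $q$, to any set whose residues are trivial or come from the families in \eqref{known} as described in the introduction.

When $q+1$ is a prime power, information on a single subspace suffices.

\begin{theorem}\label{primepower}
Suppose that $q+1$ is a prime power. Let $\cL$ be a Cameron-Liebler set of $k$-spaces in $\PG(n,q)$, with $n\geq4$ and $1\leq k\leq n-2$. If some $(k+1)$-space contains no element of $\cL$, then $\cL$ is trivial.
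\end{theorem}
\begin{proof}
Note that $q$ is not an odd square, since otherwise $q+1\equiv2\pmod 8$.

Call a line class in $\PG(3,q)$ \emph{special} if the number of its lines in each plane, and through each point, is $0$ or $1$ modulo $q+1$. This notion is self-dual, and trivial classes are special. A Cameron-Liebler line class in $\PG(3,q)$ with an empty plane is special as well. Indeed, let $x'$ be its parameter. By Theorem \ref{thmGM}, the prime power $q+1$ divides $x'(x'-1)$, so $x'\equiv0$ or $1$. For $P\in\pi$, the number of its lines through $P$ plus the number of its lines in $\pi$ equals $x'+(q+1)(qw(P)+x_\pi)$, where $w$ is its weight function. Here $qw(P)+x_\pi$ counts its lines through $P$ in $\pi$, so it is an integer. Hence every plane contains $0$ of its lines, and every point is on $x'$ of them, modulo $q+1$.

By assumption, $\cL$ thus has a special residue. Consider subspaces $\alpha'\subset\tau'$ with dimensions $(k-2,k+3)$ or $(k-3,k+2)$. The elements of $\cL$ between them form a Cameron-Liebler line class in $\PG(4,q)$, after dualizing in the second case. Its solids correspond to the residues of $\cL$ between $\alpha'$ and $\tau'$. Suppose that one of these is special. By Lemma \ref{basic}(2) there is an $m\in\{0,1\}$ with $m_\pi\equiv m\pmod{q+1}$ for all planes. Theorem \ref{thmGM} then says that $\binom{x_H-m}{2}\equiv0\pmod{q+1}$, so $x_H\equiv m$ or $m+1$ for all solids. By Theorem \ref{consecutive} this line class is trivial. So all residues between $\alpha'$ and $\tau'$ are trivial.

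As $n\geq4$, every residue lies between such a pair $\alpha'\subset\tau'$. Grassmann graphs are connected, so triviality spreads from the residue at $(\alpha,\tau)$ to all residues with the same $\alpha$ or the same $\tau$. Two $(k-2)$-spaces meeting in a $(k-3)$-space lie in a common $(k+2)$-space, so it spreads to all residues. Now apply Theorem \ref{main}.
\end{proof}

A \emph{Cameron-Liebler set of $k$-spaces in $\AG(n,q)$} is a set of affine $k$-spaces whose characteristic function is obtained by summing weights of affine points \cite{DIMS}.

\begin{corollary}\label{affine}
Suppose that $q+1$ is a prime power, $n\geq4$ and $1\leq k\leq n-2$. Then every Cameron-Liebler set of $k$-spaces in $\AG(n,q)$ is the empty set, the set of $k$-spaces through a point, or the complement of one of these.
\end{corollary}
\begin{proof}
Give the points at infinity weight $0$. We obtain a Cameron-Liebler set of $\PG(n,q)$ with no element in the hyperplane at infinity, which has dimension at least $k+1$. This set is trivial by Theorem \ref{primepower}. The trivial sets with no element at infinity are the four listed.
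\end{proof}

We finally turn to the parameters modulo $q$, where Lemma \ref{square} takes the place of the carries.

\begin{theorem}\label{modq}
Let $q$ be a prime and let $\cL$ be a Cameron-Liebler line class in $\PG(4,q)$. If the parameters of the solids take at most three values modulo $q$, then $\cL$ is trivial.
\end{theorem}
\begin{proof}
We take congruences in the ring $R$ of rationals with denominator prime to $q$. It contains $x$ and all $x_\pi$ by Lemma \ref{basic}. By Lemma \ref{square}, every plane $\pi$ satisfies
\begin{equation}\label{cong}
\sum_{H\supset\pi}y_H=qy_\pi,\qquad\sum_{H\supset\pi}y_H^2\equiv qy_\pi^2\pmod{q^2}.
\end{equation}

We first determine $y_H$ modulo $q$. Let $Y$ be the set of solids on which $y_H$ takes one of its values modulo $q$, viewed as a point set of the dual space. Modulo $q$, the characteristic function of $Y$ is a polynomial of degree at most $2$ in $y_H$. By \eqref{cong}, there is a $t\in\{0,\dots,q-1\}$ such that every line of the dual space meets $Y$ in $t$ points modulo $q$. If $t\geq2$, then every line meets $Y$ in exactly $t$ points, contrary to Lemma \ref{var}. So $Y$ or its complement meets every line in $1$ or $q+1$ points. Thus $Y$ is the whole dual space, a hyperplane, or the complement of a hyperplane.

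The sets $Y$ partition the dual space. Hence there is a point $P_0$ such that $y_H$ is constant modulo $q$ on the solids through $P_0$, and also on the other solids. The first constant is $0$, by \eqref{cong} for a plane through $P_0$. So we can write
\[
y_H=c[P_0\notin H]+qz_H\qquad\text{with }c\in\mathbb Z\text{ and }z_H\in R .
\]

Fix a solid $H$ through $P_0$. By Lemma \ref{glue} it suffices to show that $H$ is trivial. Let $\cF_0$ be the set of planes of $H$ through $P_0$, and let $\cF_1$ be the set of the other planes of $H$. For $\pi\in\cF_0$, the congruence in \eqref{cong} gives $y_\pi\equiv0\pmod q$. For $\pi\in\cF_1$, the only solid through $\pi$ and $P_0$ is $H$. So \eqref{cong} gives $y_\pi^2\equiv c^2+2c(y_\pi-c-z_H)$, that is,
\[
(y_\pi-c)^2\equiv-2cz_H\pmod q .
\]
Hence $y_\pi$ takes at most two values modulo $q$ on $\cF_1$. For every line $\ell$ of $H$ we have
\begin{equation}\label{inH}
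\sum_{\ell\subset\pi\subset H}x_\pi=x_H+q\chi(\ell).
\end{equation}
If $P_0\notin\ell$, it follows that the values $y_\pi$ on the $q$ planes of $\cF_1$ through $\ell$ have sum $0$ modulo $q$. Since $q$ is prime and at most two values occur, they are all congruent. Any two planes of $\cF_1$ meet in such a line. So $x_\pi$ is constant modulo $q$ on $\cF_0$ and on $\cF_1$.

If $x_\pi$ is constant on both sets, then by \eqref{inH} the function $\chi$ is constant on the lines of $H$ through $P_0$, and on the other lines of $H$. Then $H$ is trivial.

Otherwise, by Lemma \ref{basic}(2), the numbers $m_\pi$ take two values on some $\cF\in\{\cF_0,\cF_1\}$, and these differ by $q(q+1)=\theta_2-1$. After passing to the complement we may assume that they are $1$ and $\theta_2$. Call a plane of $\cF$ \emph{full} if $m_\pi=\theta_2$. Take a plane of $\cF$ that contains only one line $\ell_1$ of $\cL$. Every full plane passes through $\ell_1$. If there were two full planes, then a plane of $\cF$ not through $\ell_1$ would contain two lines of $\cL$ and would be full, a contradiction. So there is exactly one full plane $\pi_0$. Every other plane of $\cF$ contains only one line of $\cL$, which lies in $\pi_0$.

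Every line of $H$ that misses $P_0$ lies in a plane of $\cF$. So each line of $\cL$ in $H$ lies in $\pi_0$ or passes through $P_0$. Therefore $x_H\leq2$, and $H$ is trivial.
\end{proof}

\begin{remark}
The proof of Theorem \ref{consecutive} needs the two residue classes to be consecutive. For other pairs of classes, the function $\psi$ in \eqref{carry} is still integer-valued, but it may take more than two values, and Lemma \ref{gap} no longer applies to it.
\end{remark}

\end{document}
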